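\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Blow-up in two-species cross-diffusion systems]{Finite-time blow-up in
two-species cross-diffusion systems with linear diffusivities and an entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cross-diffusion systems for two population species, with diffusivities that are
affine functions of the densities, are studied under no-flux boundary conditions.
It is shown that in high space dimensions, smooth positive solutions can become
unbounded in finite time. This happens even if there are no source terms, the
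Boltzmann entropy is dissipated, the diffusion matrix is positive definite along
the solution, and cross-diffusion is arbitrarily weak compared to self-diffusion.
Three results are obtained: the existence of self-similar singular solutions,
their persistence in every smooth bounded domain under linear diffusion and
Lotka-Volterra terms, and the nonexistence of bounded weak solutions to a
pursuit-evasion model. The singularity is a spherical viscous shock which collapses
to a point. It is constructed by a shooting argument and the Brouwer degree.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec.intro}

Entropy methods provide global weak solutions to a large variety of
cross-diffusion systems. Whether these solutions stay bounded is a much harder
question, since the equations have no comparison principle. J\"ungel and Zamponi
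\cite{JuZa16} posed this question for the simplest class of population models, in
which there are two species and the diffusivities are affine in the densities, and
they answered it positively on a subfamily. One might expect that in this class, a
dissipated entropy always rules out blow-up, at least if the coupling is weak and
there are no reactions. We prove that this is false.

\subsection{Setting}

The densities $u=(u_1,u_2)^\top$ solve
\begin{align}
  & \pa_t u-\diver(A(u)\na u)=f(u)\quad\mbox{in }\Omega,\ t>0, \label{1.eq} \\
  & (A(u)\na u)\cdot\nu=0\quad\mbox{on }\pa\Omega, \qquad
  u(0)=u^0\quad\mbox{in }\Omega, \label{1.bic}
\end{align}
in a bounded domain $\Omega\subset\R^d$ with outer normal $\nu$. As in
\cite{JuZa16}, the entries of $A(u)\in\R^{2\times2}$ are affine functions of $u$.
The components of $f$ are polynomials of degree at most two, which covers
Lotka-Volterra kinetics and $f=0$. A matrix $A$, symmetric or not, is called
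positive definite if $y^\top Ay>0$ for $y\neq0$.

This class contains the competition model of Shigesada, Kawasaki, and Teramoto
(SKT) \cite{SKT79} and the interacting-particle models of \cite{GaSe14}. Our main
example is the pursuit-evasion model
\begin{equation}\label{1.PE}
  A(u)=\begin{pmatrix} d_1+u_1 & -\chi c_1u_1 \\ \chi c_2u_2 & d_2+u_2\end{pmatrix},
  \qquad d_i,\ c_i,\ \chi>0,
\end{equation}
in which predators $u_1$ move towards their prey $u_2$, the prey flees, and both
avoid crowding by their own kind. For $f=0$, the coupling cancels in the entropy
balance:
\begin{equation}\label{1.ent}
\begin{aligned}
  \frac{d}{dt}\int_\Omega & \big(c_2u_1(\log u_1-1)+c_1u_2(\log u_2-1)\big)dx \\
  &+\int_\Omega\Big(c_2\Big(1+\frac{d_1}{u_1}\Big)|\na u_1|^2
  +c_1\Big(1+\frac{d_2}{u_2}\Big)|\na u_2|^2\Big)dx=0 .
\end{aligned}
\end{equation}
Models with both taxis terms go back to \cite{TBHB03}. Global weak solutions were
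constructed by Tao and Winkler \cite{TaWi21} for linear diffusion in one dimension
and by Fuest \cite{Fue22} for density-dependent diffusion. Classical solutions
exist globally near constant steady states \cite{Fue20}.

The SKT model has global weak solutions \cite{ChJu04,ChJu06}. Its solutions are
bounded if self-diffusion dominates \cite{Le06}, and they are smooth in the
triangular case, in all dimensions with self-diffusion \cite{HNP15} and for $d\le4$
without it \cite{BDD25}. In \cite{JuZa16}, the method of \cite{Jue15} yields bounded
weak solutions if the Hessian of a volume-filling entropy symmetrizes $A(u)$; see
\cite[Appendix A]{GHJ26} for recent extensions. Lauren\c{c}ot and Matioc
\cite{LaMa23} treated \eqref{1.PE} with $d_1=d_2=0$, $f=0$, and the sign of $A_{12}$
reversed. They found bounded weak solutions in every dimension whenever
$\chi^2c_1c_2<1$. For more general systems with an entropy, bounded solutions are
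partially regular \cite{BRZ22}.

The classical examples of singularities are of a different nature. In the
Keller-Segel system \cite{Win13}, which is the example of blow-up given in
\cite{JuZa16}, aggregation is driven by the source term that produces the signal.
In the counterexamples of Star\'a and John \cite{StJo95} and Mooney \cite{Moo17},
the coefficients are designed to fit a prescribed singular solution. We know of no
earlier example of blow-up for \eqref{1.eq} with affine $A$, $f=0$, and an entropy.

\subsection{Main results}

Let $\one=(1,1)^\top$. We consider matrices of the form
\begin{equation}\label{1.A}
  A(u)=A^0+A^1(u),\qquad A^1(u)=\diag(u_1,u_2)+\chi B(u),
\end{equation}
where $A^0$ is any constant matrix, $\chi>0$, and $u\mapsto B(u)$ is linear. Our
only assumption on $B$ concerns the entries $B_{ij}$ of $B(\one)$:
\begin{equation}\label{1.B}
  c_1:=-B_{12}\ \ge\ c_2:=B_{21}\ >\ 0 .
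\end{equation}
Thus one cross-diffusion term is attractive, the other one is repulsive, and
attraction is at least as strong as repulsion. Besides \eqref{1.PE} with
$c_1\ge c_2$, this includes SKT-type systems with cross-diffusion coefficients of
opposite signs. We first treat the homogeneous part of the equation.

\begin{theorem}[Self-similar singular solutions]\label{thm.prof}
Let \eqref{1.B} hold. There exists $\lambda_*>0$, depending on $c_1$, $c_2$, such
that for every $\lambda^*>\lambda_*$, there is $d_0$ with the following property. If
\begin{equation}\label{1.dim}
  d\ge d_0\quad\mbox{and}\quad \lambda_*\le\chi d^{2/3}\le\lambda^*,
\end{equation}
then, for some $a\in(0,1)$, the system $\pa_tu=\diver(A^1(u)\na u)$ has a smooth
solution in $\R^d\times(-\infty,0)$ of the form
\begin{equation}\label{1.ss}
  u^*(x,t)=(-t)^{-a/\theta}\,U\bigg(\frac{|x|^2}{\theta d\,(-t)^{2/\theta}}\bigg),
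  \qquad \theta=2+a .
\end{equation}
The profile $U\in C^1([0,\infty);\R^2)$ satisfies
\begin{equation}\label{1.U}
  \big|\max\{1,s\}^{a/2}U(s)-\one\big|\le\tfrac14,\qquad
  |U'(s)|\le C(1+s)^{-1-a/2}\quad\mbox{for }s\ge0,
\end{equation}
and $s^{a/2}U(s)$ converges as $s\to\infty$.
\end{theorem}

We always take $d_0$ so large that $\chi\|B(u)\|\le|u|/8$. Then
\begin{equation}\label{1.cone}
  y^\top A^1(rw)y\ge\tfrac r4|y|^2\quad\mbox{for }y\in\R^2,\ r>0,\ |w-\one|\le\tfrac12 .
\end{equation}

The mechanism is as follows. In high dimensions, radial diffusion acts like
transport towards the origin with a small viscosity, and the eigenvalues of $A^1$
are the wave speeds. The profile consists of an inner and an outer plateau, joined
by a viscous shock. Each plateau contains a sonic point, at which the wave speed
equals the speed of the self-similar frame. The exponentially small tail of the
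shock at this point determines how fast the plateau grows. For a scalar equation,
the tail raises the lower plateau and lowers the higher one, in accordance with the
maximum principle. Under condition \eqref{1.B}, however, $A^1$ can have complex
eigenvalues, and then the tail rotates on its way to the sonic point. We arrange
for a reversal of its direction on the outer side, so that both plateaus rise at
the same rate.

Collapsing fronts for the porous-medium equation were found by Aronson and
Graveleau \cite{ArGr93}. The influence of exponentially small tails on viscous
shocks is known from \cite{KrKr86}, and high dimensions and sonic points also play
a role in the blow-up result \cite{MRRS22} for the defocusing Schr\"odinger equation.
No result of these papers is used here.

The next theorem is the main one. It transfers the singularity to the full problem.

\begin{theorem}[Finite-time blow-up]\label{thm.blow}
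Let \eqref{1.B} and \eqref{1.dim} hold, and let $a$, $\theta$ be as in Theorem
\ref{thm.prof}. Let $\Omega\subset\R^d$ be any bounded domain with smooth boundary,
let $x_0\in\Omega$, and let $A^0$ and the quadratic polynomial $f$ be arbitrary.
Then there exist $T>0$, $C>0$, and a solution
$u\in C^\infty(\overline\Omega\times[0,T);\R^2)$ to \eqref{1.eq}-\eqref{1.bic} with
matrix \eqref{1.A}, for a suitable $u^0$, such that $A(u)$ is uniformly positive
definite and
$$
  C^{-1}\le\big(|x-x_0|+(T-t)^{1/\theta}\big)^{a}\,u_i(x,t)\le C
  \quad\mbox{in }\overline\Omega\times[0,T),\ i=1,2 .
$$
In particular, both densities are positive and tend to infinity in $L^p(\Omega)$
as $t\to T$, for all $d/a\le p\le\infty$.
\end{theorem}

Near the singularity, the terms $A^0$ and $f$ are of lower order than $A^1$. We show
that the linearization at $u^*$ has only finitely many directions in which
perturbations grow too fast, and we remove them by the choice of the initial datum.
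This is a familiar strategy for semilinear equations; see, e.g., \cite{CRS19}. It
requires no knowledge of the unstable eigenvalues.

Finally, we draw the consequence for weak solutions. As in \cite{JuZa16}, a bounded
weak solution on $(0,T)$ is a nonnegative function
$u\in L^\infty(\Omega\times(0,T))\cap L^2(0,T;H^1(\Omega))$ with
$\pa_tu\in L^2(0,T;H^1(\Omega)')$ that solves \eqref{1.eq}-\eqref{1.bic} in the weak
sense.

\begin{theorem}[Nonexistence of bounded weak solutions]\label{thm.weak}
Let $A$ be given by \eqref{1.PE} with $c_1\ge c_2>0$. There exists $\chi_0>0$,
depending only on $c_1$, $c_2$, such that the following holds for all
$0<\chi<\chi_0$, all dimensions $d\ge(\lambda_*/\chi)^{3/2}$, all $d_1$, $d_2>0$, and
every quadratic polynomial $f$, including $f=0$. There are a bounded convex domain
$\Omega\subset\R^d$, a smooth positive initial datum, and a time $T>0$ such that
\eqref{1.eq}-\eqref{1.bic} has no bounded weak solution on $(0,T)$.
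\end{theorem}

Hence the boundedness theorem of \cite{JuZa16} does not extend to all affine
diffusion matrices with an entropy, and no dimension-independent smallness condition
on cross-diffusion can restore it. The comparison of Theorem \ref{thm.blow} (for
$A^0=0$) with \cite{LaMa23} shows that the sign of a single, arbitrarily small
coefficient decides between boundedness and blow-up.

These results have limits. The dimension $d_0$ is large and not explicit, and we do
not know whether blow-up occurs for $d\le3$. The exponent $a$ is exponentially small
in $d^{1/3}$. We make no claim on the stability of the singularity, nor on the
competitive SKT model, whose diffusion matrix has real eigenvalues.

Sections \ref{sec.prof}, \ref{sec.blow}, and \ref{sec.weak} contain the proofs of
Theorems \ref{thm.prof}, \ref{thm.blow}, and \ref{thm.weak}. A finite-dimensional
degree computation is deferred to the Appendix. We use without further comment the
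local and global $W^{2,1}_p$ and Schauder estimates for linear parabolic systems with
a positive definite diffusion matrix and Neumann boundary conditions
\cite[Chap.~VII]{LSU68}, \cite{DHP07}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.prof}}\label{sec.prof}

Set $N=d/2$, $\gamma=a/2$, and $Q=A^1(U)U'$. The function \eqref{1.ss} solves the
homogeneous system for $x\neq0$ if and only if
\begin{equation}\label{2.prof}
  \frac sNQ'+Q=sU'+\gamma U\quad\mbox{for }s>0,
\end{equation}
or, equivalently,
\begin{equation}\label{2.ode}
  U'=A^1(U)^{-1}Q,\qquad Q'=N\big(A^1(U)^{-1}-s^{-1}I\big)Q+\frac{N\gamma}{s}U .
\end{equation}
We construct one solution starting from $s=0$ and one starting from $s=\infty$,
continue both to $s=1$, and adjust four parameters so that they agree there.

The number $\lambda_*$ is taken from Lemma \ref{lem.deg} below. Arguing by
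contradiction and passing to a subsequence, it is enough to prove the conclusion
for all large members of a sequence of pairs $(d,\chi)$ with
$$
  d\to\infty,\qquad \chi d^{2/3}\to\lambda\ge\lambda_* .
$$

\subsection{The parameters}

The unknown parameter is $z=(\phi_-,\phi_+,m,g)\in\R^4$, where $m>0$ and
$m^2c_1c_2>\phi_\pm^2$. It defines the quantities
\begin{equation}\label{2.Y}
\begin{gathered}
  \delta_\pm=\mp\sqrt{m^2c_1c_2-\phi_\pm^2},\qquad
  Y_\pm=\begin{pmatrix}\delta_\pm & -mc_1\\ mc_2 & -\delta_\pm\end{pmatrix},\qquad
  \Lambda=\frac{8m^3}{3\lambda^3}, \\
  \xi^\pm=\mp e^{g\mp\Lambda}e^{\pm Y_\pm}\one, \qquad
  r_1=\frac{\delta_++\delta_-}{2}-mc_1,\qquad r_2=mc_2-\frac{\delta_++\delta_-}{2},
\end{gathered}
\end{equation}
which do not depend on $N$. The eigenvalues of $Y_\pm$ are $i\phi_\pm$ and
$-i\phi_\pm$. If all components of $\xi^\pm$ are positive, we set
\begin{equation}\label{2.G}
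  G(z)=\bigg(\log(\xi_i^-\xi_i^+),\ r_i-\log\frac{1+\xi_i^+}{1+\xi_i^-}\bigg)_{i=1,2}
  \in\R^4 .
\end{equation}
The equation $G=0$ will be the limit of the matching conditions. The following
lemma is proved in the Appendix.

\begin{lemma}\label{lem.deg}
There exists $\lambda_*>0$ such that for every $\lambda\ge\lambda_*$, there is a
bounded open set $\mathcal O\subset\R^4$ with the following properties. On
$\overline{\mathcal O}$, we have $m>0$, $m^2c_1c_2>\phi_\pm^2$, and $\xi_i^\pm>0$.
The map $G$ has no zero on $\pa\mathcal O$, and $\deg(G,\mathcal O,0)\neq0$.
\end{lemma}

For $z\in\overline{\mathcal O}$, we define the strength $b$ and the width $\eps$ of
the shock, the exponent $\gamma$, and the plateau values $U^\pm$ by
\begin{equation}\label{2.par}
\begin{gathered}
  b=\frac{m}{N\chi},\qquad \eps=\frac1{Nb}=\frac\chi m,\qquad
  \gamma=\frac{2b}{\eps\sqrt{2\pi N}}\,e^{g-Nb^2/2}, \\
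  \sigma_\pm=1\pm b,\qquad U^\pm=\sigma_\pm\one+\eps w^\pm,\qquad
  w^\pm=(\delta_\pm-mB_{11},\,-\delta_\pm-mB_{22})^\top .
\end{gathered}
\end{equation}
In this section, the constants $C$, $c>0$ and all error terms are uniform in $N$ and
$z\in\overline{\mathcal O}$, and $o(1)$ refers to $N\to\infty$. We have
$b\asymp N^{-1/3}$, $\eps\asymp b^2$, $\frac23Nb^3\to\Lambda$, and
\begin{equation}\label{2.AU}
  A^1(U^\pm)=\sigma_\pm I+\eps Y_\pm+O(b^3).
\end{equation}
We call a quantity {\em negligible} if it is $O(e^{-cNb^2})$. As
$Nb^2\asymp N^{1/3}$, this property survives multiplication by powers of $N$.

The sonic points are $s=\sigma_\pm$. Let $s_\pm=1\pm b/2$ and
$$
  E_\pm(s)=e^{N\Phi(s/\sigma_\pm)},\qquad \Phi(x)=x-1-\log x,
$$
so that $E_\pm'/E_\pm=N(1/\sigma_\pm-1/s)$. From
$\Phi(1/(1+x))=\frac12x^2-\frac23x^3+O(x^4)$, we obtain
\begin{equation}\label{2.E}
  E_\pm(1)=e^{Nb^2/2\mp\Lambda+o(1)},\qquad E_\pm(s_\pm)=e^{Nb^2/8+O(1)} .
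\end{equation}
In particular, $\gamma$, $1/E_\pm(s_\pm)$, and $\gamma E_\pm(s_\pm)$ are negligible.

\subsection{The plateaus}

\begin{lemma}\label{lem.out}
For large $N$, system \eqref{2.ode} has a solution on $(0,s_-]$, continuous up to
$s=0$, and a solution on $[s_+,\infty)$, whose values at $s_\pm$ are continuous in
$z$, such that
$$
  \sup_{s\le s_-}\big(|U-U^-|+|Q|\big)\quad\mbox{and}\quad
  \sup_{s\ge s_+}\big(|s^\gamma U-U^+|+s^{1+2\gamma}|Q|\big)
$$
are negligible. Moreover, $s^\gamma U\to U^+$ as $s\to\infty$, and
\begin{equation}\label{2.tail}
  Q(s_\pm)=\mp\gamma\sqrt{2\pi N}\,E_\pm(s_\pm)\big(e^{\pm Y_\pm/2}\one+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: the propagator.}
Let $\mathcal U_-$ be the set of continuous functions on $[0,s_-]$ with
$|U-U^-|\le b^3$, and let $\mathcal U_+$ be the set of continuous functions on
$[s_+,\infty)$ with $|s^\gamma U-U^+|\le b^3$. Both are complete in the metric
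$\|U-\widetilde U\|=\sup\max\{1,s\}^\gamma|U-\widetilde U|$. For
$U\in\mathcal U_\pm$, \eqref{2.AU} and the linearity of $A^1$ give
\begin{equation}\label{2.inv}
  NA^1(U)^{-1}=\max\{1,s\}^\gamma\Big(\frac N{\sigma_\pm}I-\frac1bY_\pm+O(1)\Big).
\end{equation}
Let $\Psi(s,t)$ solve $\pa_s\Psi=N(A^1(U(s))^{-1}-s^{-1}I)\Psi$ with $\Psi(t,t)=I$.
We use it for $0<t\le s\le s_-$ and for $s_+\le s\le t$. In these two cases,
Gronwall's lemma bounds $\|\Psi(s,t)\|$ by
\begin{align*}
  \psi_-(s,t)&=\exp\int_t^s\Big(\frac N{\sigma_-}+\frac Cb-\frac Nr\Big)dr,\\
  \psi_+(s,t)&=\exp\int_s^t\Big(\frac Nr-r^\gamma\Big(\frac N{\sigma_+}-\frac Cb\Big)\Big)dr,
\end{align*}
respectively. The first integrand, increased by $1/r$, is negative for
$r<\sigma_--C\eps$. The second one, increased by $r^\gamma$, is negative for
$r>\sigma_++C\eps$. The remaining intervals have length at most $b$, and the
positive parts of these functions integrate there to at most
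$\log E_\pm(s_\pm)+C$. Therefore,
\begin{equation}\label{2.psi}
  \psi_-(s,t)\le CE_-(s_-)\frac ts,\qquad
  \psi_+(s,t)\le CE_+(s_+)\exp\Big(-\int_s^tr^\gamma dr\Big).
\end{equation}
If $\widetilde\Psi$ belongs to a second function $\widetilde U$, then Duhamel's
formula and $\psi_\pm(s,r)\psi_\pm(r,t)=\psi_\pm(s,t)$ show that
\begin{equation}\label{2.lip}
  \|\Psi(s,t)-\widetilde\Psi(s,t)\|\le CN\|U-\widetilde U\|\,\psi_\pm(s,t)
  \bigg|\int_s^t\max\{1,r\}^\gamma dr\bigg| .
\end{equation}

{\em Step 2: a contraction.}
For $U\in\mathcal U_-$ and $U\in\mathcal U_+$, respectively, we set
\begin{align*}
  Q(s)&=N\gamma\int_0^s\Psi(s,t)U(t)\frac{dt}t, &
  \mathcal TU(s)&=U^-+\int_0^sA^1(U)^{-1}Q\,dt, \\
  Q(s)&=-N\gamma\int_s^\infty\Psi(s,t)U(t)\frac{dt}t, &
  \mathcal TU(s)&=\frac{Q(s)}N+s^{-\gamma}\bigg(U^+-\Big(1-\frac\gamma N\Big)
  \int_s^\infty t^{\gamma-1}Q\,dt\bigg).
\end{align*}
In both cases, $Q$ solves the second equation in \eqref{2.ode}. Estimates
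\eqref{2.psi} and \eqref{2.lip} imply that
$$
  \max\{1,s\}^{1+2\gamma}|Q|\le CN\gamma E_\pm(s_\pm),\quad
  \max\{1,s\}^{1+2\gamma}|Q-\widetilde Q|\le CN^2\gamma E_\pm(s_\pm)\|U-\widetilde U\| .
$$
The factors $\gamma E_\pm(s_\pm)$ are negligible. Hence $\mathcal T$ is a
contraction on $\mathcal U_\pm$, and its fixed point satisfies the asserted bounds
and depends continuously on $z$. On $(0,s_-]$, the fixed point solves
\eqref{2.ode}, and $Q(s)\to\gamma U(0)$ as $s\to0$, because $\Psi(s,t)$ is
$(t/s)^N$ times a matrix that tends to $I$. On $[s_+,\infty)$, we have
$(s^\gamma(U-Q/N))'=(1-\gamma/N)s^{\gamma-1}Q$, which is \eqref{2.prof}. Comparing
with the equation for $Q$, we find that $U'=A^1(U)^{-1}Q$.

{\em Step 3: proof of \eqref{2.tail}.}
Write $\Psi(s_\pm,t)=\widehat\Psi(t)E_\pm(s_\pm)/E_\pm(t)$. Then
$\|\widehat\Psi(t)\|\le e^{C|t-s_\pm|/b}$, and \eqref{2.inv} gives
$\widehat\Psi(t)=e^{(t-s_\pm)Y_\pm/b}+O(b)$ for $|t-s_\pm|\le b$. The measure
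$dt/(tE_\pm(t))$ has mass $\sqrt{2\pi/N}(1+o(1))$ and is concentrated at distance
$O(N^{-1/2})=o(b)$ from $\sigma_\pm$. We substitute $t=\sigma_\pm+y/\sqrt N$ in the
formula for $Q(s_\pm)$. Since $\Phi(x)\ge c\min\{|x-1|^2,|x-1|\}$ and
$b\sqrt N\to\infty$, the dominated convergence theorem applies and yields
\eqref{2.tail}.
\end{proof}

\subsection{The shock layer}

We continue the two solutions from $s_\pm$ towards $s=1$ and use the variables
$$
  \eta=\frac{s-1}{\eps},\qquad \Theta=\frac{U-\one}{b},\qquad q=\frac\eps bQ .
$$
To leading order, $q$ will be a function of $\Theta$. A second matching condition is
therefore needed at the next order, and it is provided by
\begin{equation}\label{2.J}
  J_i=\frac1{\eps b}\bigg(\frac{Q_i}{N}+\frac{(U_i-1)^2}{2}-\frac{b^2}{2}\bigg)
  +m\sum_{j=1}^2B_{ij}\Theta_j,\qquad i=1,2 .
\end{equation}
Let $\Theta^\pm$ and $J^\pm$ denote the values at $s=1$ of the solution coming from
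$s_\pm$.

\begin{lemma}\label{lem.layer}
For large $N$, both solutions exist up to $s=1$ and satisfy $|U-\one|\le Cb$ between
$s_\pm$ and $1$. As $N\to\infty$, uniformly in $z\in\overline{\mathcal O}$,
$$
  \Theta_i^\pm\to\pm\frac{1-\xi_i^\pm}{1+\xi_i^\pm},\qquad
  J_i^\pm\to\pm\bigg(w_i^\pm+m\sum_{j=1}^2B_{ij}\bigg)-2\log(1+\xi_i^\pm).
$$
\end{lemma}

\begin{proof}
{\em Step 1: approach to the layer.}
Set $Z=\mp Q/(\gamma\sqrt{2\pi N}E_\pm)$. By \eqref{2.par},
$$
  q=\mp2e^{g}\,e^{-Nb^2/2}E_\pm(s)\,Z .
$$
Between $s_\pm$ and $1$, we have $\eps|E_\pm'/E_\pm|=|s-\sigma_\pm|/(b\sigma_\pm s)\ge1/3$,
and $E_\pm$ increases towards $s=1$. Together with \eqref{2.E}, this shows that on
this interval,
$$
  e^{-Nb^2/2}E_\pm(s)\le Ce^{-|\eta|/3},\qquad
  e^{-Nb^2/2}E_\pm(1+\eps\eta)\to e^{\mp\Lambda-|\eta|}\quad\mbox{locally uniformly in }\eta .
$$
As long as $|U-\one|\le1/2$, equations \eqref{2.ode} and \eqref{2.AU} give
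\begin{equation}\label{2.Z}
  \frac{dZ}{d\eta}=\Big(-\frac\eps bY_\pm+O(\eps)+O\Big(\frac{|U-U^\pm|}{b}\Big)\Big)Z
  +\mbox{negligible}.
\end{equation}
Let $K$ exceed $1+|e^{\tau Y_\pm}\one|$ for all $|\tau|\le1$ and all
$z\in\overline{\mathcal O}$. As long as also $|Z|\le K$, we have
$|q|\le Ce^{-|\eta|/3}$. Integrating $d\Theta/d\eta=A^1(U)^{-1}q$, we obtain
$|U-U^\pm|\le Cbe^{-|\eta|/3}$, up to a negligible term. The $\eta$-interval has
length $b/(2\eps)$, so \eqref{2.Z} and the initial value \eqref{2.tail} yield
\begin{equation}\label{2.Zas}
  Z=e^{-(s-\sigma_\pm)Y_\pm/b}\one+O(e^{-|\eta|/3})+o(1).
\end{equation}
By continuity, there is $R>0$, independent of $N$, such that the solutions exist and
satisfy all these bounds for $|\eta|\ge R$.

{\em Step 2: the limit profile.}
For bounded $\eta$, $\Theta$, and $q$, system \eqref{2.ode} reads
$$
  \frac{d\Theta_i}{d\eta}=q_i+O(b),\qquad \frac{dq_i}{d\eta}=-\Theta_iq_i+O(b).
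$$
Let $N\to\infty$ along a sequence on which $z$ converges. A subsequence of
$(\Theta,q)$ converges locally uniformly on the half-line $\pm\eta\ge R$ to a
solution of this system without error terms. By Step 1, the limit satisfies
$\Theta\to\pm\one$ and $e^{|\eta|}q\to2\xi^\pm$ as $|\eta|\to\infty$. The first
integral $q_i+\Theta_i^2/2$ then equals $1/2$, and hence the limit is
\begin{equation}\label{2.tanh}
  \Theta_i(\eta)=\pm\frac{1-\xi_i^\pm e^{\mp\eta}}{1+\xi_i^\pm e^{\mp\eta}} .
\end{equation}
This function is defined for all $\eta$, since $\xi_i^\pm>0$. By continuous
dependence, the solutions exist and converge to it up to $\eta=0$. This proves the
first limit, uniformly in $z$, and the bound $|d\Theta/d\eta|\le Ce^{-|\eta|/3}$ on
the whole interval.

{\em Step 3: the limit of $J^\pm$.}
Equation \eqref{2.prof} and $Q_i=U_iU_i'+\chi(B(U)U')_i$ give the identity
$$
  \Big(\frac sNQ_i+\frac{(U_i-1)^2}2\Big)'
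  =(s-1)U_i'-\chi\big(B(U)U'\big)_i+\frac{Q_i}N+\gamma U_i .
$$
We integrate from $s_\pm$ to $1$ and divide by $\eps b=1/N$. At $s_\pm$, the bracket
on the left equals $b^2/2\pm\eps bw_i^\pm+O(\eps^2)$. The last two terms contribute
$O(b)$. Since $\chi=m\eps$ and $B(U)=B(\one)+O(b)$, the second term on the right
contributes $-m\sum_jB_{ij}(\Theta_j^\pm\mp1)+O(b)$. By dominated convergence and
\eqref{2.tanh}, the contribution of the first one tends to
$$
  \int_{\pm\infty}^0\eta\,\frac{d\Theta_i}{d\eta}\,d\eta
  =-\int_0^\infty\frac{2\xi_i^\pm e^{-\tau}}{1+\xi_i^\pm e^{-\tau}}\,d\tau
  =-2\log(1+\xi_i^\pm).
$$
Adding these terms gives the second limit.
\end{proof}

\subsection{Matching}

For large $N$, the map
$$
  G_N(z)=\Big(2\artanh\Theta_i^--2\artanh\Theta_i^+,\ \tfrac12(J_i^+-J_i^-)\Big)_{i=1,2}
$$
is continuous on $\overline{\mathcal O}$. Since
$\frac12(w_i^++w_i^-)+m\sum_jB_{ij}=r_i$, Lemma \ref{lem.layer} shows that
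$G_N\to G$ uniformly. By Lemma \ref{lem.deg}, $G_N$ has a zero for all large $N$.
For this parameter, the two solutions have the same value of $U$ at $s=1$ and, by
\eqref{2.J}, the same value of $Q$. Together they solve \eqref{2.ode} on
$(0,\infty)$. The exponent $a=2\gamma$ is positive and negligible, and Lemmas
\ref{lem.out} and \ref{lem.layer} give \eqref{1.U} and the limit of $s^{a/2}U$.

It remains to discuss the regularity of $u^*$. We set
$$
  \varrho(x,t)=|x|+|t|^{1/\theta}.
$$
The function $u^*$ is of class $C^1$ for $t<0$ and solves the system for $x\ne0$.
Hence it is a weak solution also across $x=0$. It extends continuously to $t=0$,
$x\ne0$, and it is homogeneous:
\begin{equation}\label{2.hom}
  u^*(\ell x,\ell^\theta t)=\ell^{-a}u^*(x,t)\quad\mbox{for }\ell>0 .
\end{equation}
By \eqref{1.U}, $u_i^*\asymp\varrho^{-a}$ and $|\na u^*|\le C\varrho^{-a-1}$. On the
set $\{1/4<\varrho<4,\ t<0\}$, the matrix $A^1(u^*)$ is uniformly positive definite
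by \eqref{1.cone}, and $u^*$ is Lipschitz continuous in $x$. The equation then makes
$u^*$ H\"older continuous in $t$, and the Schauder estimates show that it is smooth up
to $t=0$. We conclude from \eqref{2.hom} that, with constants now depending on $d$,
\begin{equation}\label{2.der}
  |\na^j\pa_t^ku^*|\le C_{jk}\varrho^{-a-j-k\theta}\quad\mbox{for }t\le0,\ (x,t)\neq0 .
\end{equation}
Theorem \ref{thm.prof} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.blow}}\label{sec.blow}

From now on, $d$, $\chi$, and $u^*$ are fixed, and constants may depend on them. We
place the singularity at $(x,t)=(0,0)$ and write $B_r$ for the ball of radius $r$
around the origin. A parabolic dilation only multiplies $f$ by a constant, so we may
assume that $B_8\subset\Omega$. Furthermore, if $u$ solves
\begin{equation}\label{3.mu}
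  \pa_tu=\diver\big((\mu A^0+A^1(u))\na u\big)+f_\mu(u),\qquad
  f_\mu(u)=\mu^2f(u/\mu),
\end{equation}
then $\mu^{-1}u(x,t/\mu)$ solves \eqref{1.eq}. It is thus sufficient to treat
\eqref{3.mu} for one small $\mu\in(0,1)$. The coefficients of the polynomial $f_\mu$
are bounded uniformly in $\mu$.

We split $\Omega\times(-1,0)$ into the sets $D_0=\{\varrho>1/2\}$ and
$D_j=\{2^{-j-1}<\varrho\le2^{-j}\}$, $j\ge1$. For a fixed $p>d+2$ and an exponent
$\kappa\in(-a,0)$, chosen below, let $\mathcal Y$ and $\mathcal X$ be the Banach spaces
with the norms
\begin{align*}
  \|F\|_{\mathcal Y}&=\sup_{j\ge0}\,2^{j(\kappa-\theta)}
  \bigg(\frac1{|D_j|}\int_{D_j}|F|^p\,dxdt\bigg)^{1/p}, \\
  \|v\|_{\mathcal X}&=\sup\big(\varrho^{-\kappa}|v|+\varrho^{1-\kappa}|\na v|\big)
  +\|\varrho^{-a}\na^2v\|_{\mathcal Y}+\|\pa_tv\|_{\mathcal Y}.
\end{align*}
Functions in $\mathcal X$ are less singular than $u^*$, as $\kappa>-a$. For a given
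function $w$, the linearization of the homogeneous system at $w$ is
$$
  L_wv=\pa_tv-\diver\big(A^1(w)\na v+A^1(v)\na w\big).
$$

\subsection{The linearized problem in the whole space}

\begin{lemma}\label{lem.lin}
There exist $\kappa\in(-a,0)$ and a linear map $F\mapsto v$ such that, for all
$F\in\mathcal Y$ that vanish for $|x|>3$, we have $L_{u^*}v=F$ in $\R^d\times(-1,0)$,
and the $\mathcal X$ norm of $v$, restricted to $B_4\times(-1,0)$, is at most
$C\|F\|_{\mathcal Y}$.
\end{lemma}

No initial condition is imposed on $v$.

\begin{proof}
{\em Step 1: evolution over one dyadic scale.}
We introduce the weight $\omega=(|x|^2+|t|^{2/\theta})^{-d/2}$, the norms
$|v|_t^2=\int_{\R^d}|v|^2\omega(x,t)dx$, and the Hilbert space $H$ with norm
$|\cdot|_{-1}$. Let $t_j=-2^{-j\theta}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For
$t_0\le t\le t_1$, we have $\varrho\asymp\langle x\rangle$,
$|\na\omega|\le C\langle x\rangle^{-1}\omega$, and
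$|\pa_t\omega|\le C\langle x\rangle^{-2}\omega$. Testing $L_{u^*}v=F$ with $\omega v$
and using \eqref{1.cone} and \eqref{2.der}, we find that
\begin{equation}\label{3.en}
  \frac d{dt}|v|_t^2+c\int_{\R^d}\langle x\rangle^{-a}|\na v|^2\omega\,dx
  \le C\int_{\R^d}\langle x\rangle^{-2}|v|^2\omega\,dx+2|F|_t|v|_t .
\end{equation}
By Lions' theorem, the initial-value problem on $[t_0,t_1]$ is well posed for data in
$H$ and $F\in L^2(t_0,t_1;H)$. For $F=0$ and $v(t_0)=\psi$, we define
$M\psi=v(\cdot/2,t_1)$. Then $\|M\psi\|_H=|v(t_1)|_{t_1}$, and \eqref{3.en} gives
$$
  \|M\psi\|_H^2\le\|\psi\|_H^2+C\|\mathcal K\psi\|_{L^2(t_0,t_1;H)}^2,\qquad
  \mathcal K\psi=\langle x\rangle^{-1}v .
$$
The operator $\mathcal K$ is compact, by the Aubin-Lions lemma on balls and the decay
of $\langle x\rangle^{-1}$. Since $M^*M\le I+C\mathcal K^*\mathcal K$, the essential
norm of $M$ is at most one. Consequently, the spectrum of $M$ outside the closed unit
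disk consists of isolated eigenvalues of finite multiplicity. We choose
$\kappa\in(-a,0)$ such that no eigenvalue has modulus $2^{-\kappa}$. Let $\Pi_s$ and
$\Pi_u$ be the spectral projections for the parts of the spectrum inside and outside
the circle of this radius. They preserve real-valued functions, and $M$ is invertible
on the range of $\Pi_u$.

{\em Step 2: choice of the initial datum.}
Let $\|F\|_{\mathcal Y}\le1$, and extend $F$ by zero. We solve $L_{u^*}v=F$ forward in
time from $t_{-1}=-2^\theta$. By \eqref{2.hom}, the function
$v_j(x,t)=v(2^{-j}x,2^{-j\theta}t)$ solves the same equation with right-hand side
$F_j=2^{-j\theta}F(2^{-j}x,2^{-j\theta}t)$. The strip $t_j<t<t_{j+1}$ meets $D_i$ only
for $i\le j$, and on $D_i$ we have $\omega\le C2^{id}$, while
$|D_i|\le C2^{-i(d+\theta)}$. Hence
$$
  \int_{t_0}^{t_1}|F_j|_t^2dt=2^{-j\theta}\int_{t_j}^{t_{j+1}}|F|_t^2dt
  \le C2^{-j\theta}\sum_{i=0}^j2^{-i\theta}2^{2i(\theta-\kappa)}\le C2^{-2j\kappa}.
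$$
Therefore, $\psi_j=v_j(t_0)$ satisfies $\psi_{j+1}=M\psi_j+h_j$ for $j\ge-1$, where
$h_j$ depends linearly on $F$ and $\|h_j\|_H\le C2^{-j\kappa}$. This recursion has the
solution
$$
  \psi_j=\sum_{-1\le i<j}M^{j-1-i}\Pi_sh_i-\sum_{i\ge j}M^{j-1-i}\Pi_uh_i ,
$$
and $\|\psi_j\|_H\le C2^{-j\kappa}$ by the choice of $\kappa$. We take the
corresponding initial datum $\psi_{-1}$. Applying \eqref{3.en} to each $v_j$, we
conclude that
\begin{equation}\label{3.L2}
  |v(t)|_t\le C|t|^{\kappa/\theta}\quad\mbox{for }-2^\theta\le t<0 .
\end{equation}

{\em Step 3: local estimates.}
The right-hand side of \eqref{3.L2} is square integrable, as $2|\kappa|<\theta$. Since
$\omega\ge cr^{-d}$ on $B_r\times(-r^\theta,0)$, we obtain
$$
  r^{-d-\theta}\int_{-r^\theta}^0\int_{B_r}|v|^2dxdt\le Cr^{2\kappa}
  \quad\mbox{for }0<r\le2,
$$
and $v$ is bounded in $L^2(B_5\times(-2,0))$. For $j\ge1$, the function
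$2^{j\kappa}v_j$ is thus bounded in $L^2(\{1/4<\varrho<2,\ t<0\})$, and
$2^{j\kappa}F_j$ is bounded in $L^p$ on this set, uniformly in $j$. There, $L_{u^*}$ is
uniformly parabolic, with coefficients that are smooth up to $t=0$. The interior
$W^{2,1}_p$ estimate and the embedding for $p>d+2$ give the required bound on $D_j$.
The same estimate, without scaling, applies on $D_0\cap\{|x|<4\}$.
\end{proof}

\subsection{The linearized problem in the bounded domain}

Let $\zeta\in C_c^\infty(B_6;[0,1])$ equal one on $B_5$, and set
$$
  \bar u=\zeta u^*+(1-\zeta)\one .
$$
By \eqref{1.U} and convexity, $\bar u=rw$ with $|w-\one|\le1/4$ and
$r\asymp\varrho^{-a}$ in $\Omega\times(-1,0)$.

\begin{lemma}\label{lem.par}
There are bounded linear operators $\mathcal R:\mathcal Y\to\mathcal X$ and
$\mathcal E:\mathcal Y\to L^\infty(\Omega\times(-1,0))$ such that
$L_{\bar u}\mathcal RF=F+\mathcal EF$ and $\pa_\nu\mathcal RF=0$ on $\pa\Omega$.
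\end{lemma}

\begin{proof}
Let $v^{(1)}$ be given by Lemma \ref{lem.lin} for the right-hand side $1_{B_3}F$. Let
$\widetilde u$ be a smooth convex combination of $\bar u$ and $\one$ that equals
$\bar u$ for $|x|\ge1$ and $\one$ for $|x|\le1/2$. The operator $L_{\widetilde u}$ is
uniformly parabolic with smooth coefficients on $\overline\Omega\times[-1,0]$. Hence
the problem
$$
  L_{\widetilde u}v^{(2)}=1_{\Omega\setminus B_3}F,\qquad
  \pa_\nu v^{(2)}=0\ \mbox{on }\pa\Omega,\qquad v^{(2)}(-1)=0
$$
has a solution whose $W^{2,1}_p$ norm is at most $C\|F\|_{\mathcal Y}$. Choose smooth
functions $\zeta_1$, $\zeta_2$ of $x$ such that $\zeta_1=1$ on $B_3$, $\zeta_1=0$
outside $B_4$, $\zeta_2=0$ on $B_2$, and $\zeta_2=1$ outside $B_3$. We set
$\mathcal RF=\zeta_1v^{(1)}+\zeta_2v^{(2)}$. Then
$$
  \mathcal EF=[L_{\bar u},\zeta_1]v^{(1)}+[L_{\bar u},\zeta_2]v^{(2)} .
$$
These commutators are of first order and supported in $\{2\le|x|\le4\}$, where
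$v^{(i)}$ and $\na v^{(i)}$ are bounded by $C\|F\|_{\mathcal Y}$.
\end{proof}

\subsection{The nonlinear problem}

The function $u=\bar u+v$ solves \eqref{3.mu} if and only if
$L_{\bar u}v=\mathcal N(v)$, where
$$
  \mathcal N(v)=\big(\diver(A^1(\bar u)\na\bar u)-\pa_t\bar u\big)
  +\diver(A^1(v)\na v)+\mu A^0\Delta(\bar u+v)+f_\mu(\bar u+v).
$$
The first bracket vanishes for $|x|<5$ and is bounded. Since $-a<\kappa<0$,
$\theta=2+a$, and $\varrho$ is bounded, \eqref{2.der} and the definition of the norms
give
$$
  \|\diver(A^1(v)\na\widetilde v)\|_{\mathcal Y}
  \le C\|v\|_{\mathcal X}\|\widetilde v\|_{\mathcal X},\qquad
  \|\Delta v\|_{\mathcal Y}\le C\|v\|_{\mathcal X},\qquad
  \|\Delta\bar u\|_{\mathcal Y}\le C .
$$
For $v$, $\widetilde v$ in the unit ball of $\mathcal X$, we have
$$
  |f_\mu(\bar u+v)|\le C\varrho^{-2a},\qquad
  |f_\mu(\bar u+v)-f_\mu(\bar u+\widetilde v)|
  \le C\varrho^{-2a}\|v-\widetilde v\|_{\mathcal X}.
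$$
Let $1_\tau$ be the characteristic function of $\{t>-\tau\}$ and let
$e(\tau)=\|1_\tau\varrho^{-2a}\|_{\mathcal Y}$. Because $\kappa-\theta+2a<0$, we have
$e(\tau)\to0$ as $\tau\to0$. Every bounded function $F$ satisfies
$\|1_\tau F\|_{\mathcal Y}\le Ce(\tau)\|F\|_{L^\infty}$. Consider the map
$$
  \mathcal S(F)=1_\tau\big(\mathcal N(\mathcal RF)-\mathcal EF\big)
$$
on the closed ball of radius $\delta$ in $\mathcal Y$. For small $\delta$, the above
estimates show that
$$
  \|\mathcal S(0)\|_{\mathcal Y}\le C(\mu+e(\tau)),\qquad
  \|\mathcal S(F)-\mathcal S(\widetilde F)\|_{\mathcal Y}
  \le C(\delta+\mu+e(\tau))\|F-\widetilde F\|_{\mathcal Y}.
$$
We first choose $\delta$ small, and then $\mu$ and $\tau$. Then $\mathcal S$ is a
contraction of the ball into itself. Let $F$ be its fixed point and $v=\mathcal RF$.
For $t>-\tau$, we obtain $L_{\bar u}v=F+\mathcal EF=\mathcal N(v)$. Thus $u=\bar u+v$
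solves \eqref{3.mu} in $\Omega\times(-\tau,0)$, and $\pa_\nu u=0$ implies the no-flux
condition.

We have $|v|\le C\delta\varrho^\kappa\le C\delta\varrho^{-a}$. For small $\delta$, it
follows that $u=rw$ with $|w-\one|\le1/2$ and $r\asymp\varrho^{-a}$. In particular,
$u_i\asymp\varrho^{-a}$, and by \eqref{1.cone}, the matrix $\mu A^0+A^1(u)$ is
uniformly positive definite if $\mu$ is small. For $t<0$, the functions $u$ and
$\na u$ are locally H\"older continuous, so the Schauder estimates show that
$u\in C^\infty(\overline\Omega\times(-\tau,0))$. We take $u(-\tau/2)$ as the initial
datum and undo the scalings. The statement on the $L^p$ norms follows from the lower
bound, since $|x|^{-a}\notin L^p(B_1)$ for $p\ge d/a$. This completes the proof of
Theorem \ref{thm.blow}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.weak}}\label{sec.weak}

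We use the following special case of a weak-strong uniqueness theorem of Geltner,
Heitzinger, and J\"ungel.

\begin{theorem}[{\cite[Theorem 1]{GHJ26}}]\label{thm.GHJ}
Let $\Omega$ be a bounded Lipschitz domain and $L>0$. Let
$A_{ij}(u)=d_i\delta_{ij}+a_{ij}(u)$ with $d_i>0$, let $a_{ij}$ and $f$ be Lipschitz
continuous on $[0,L]^2$, and let $|a_{ij}(u)|\le Cu_i$. Assume that
$\diag(1/u_1,1/u_2)A(u)$ is uniformly positive definite on $(0,L)^2$. Let $u$ and $v$
be bounded weak solutions on $(0,T)$ with values in $[0,L]^2$ and the same initial
datum. If $\na v\in L^2(0,T;L^p(\Omega))$ for some $p>d$, then $u=v$.
\end{theorem}

The matrix \eqref{1.PE} has the form \eqref{1.A} and satisfies \eqref{1.B}. Let $d_0$
be given by Theorem \ref{thm.prof} for $\lambda^*=2\lambda_*$, and let $d'$ be the
smallest integer with $d'\ge(\lambda_*/\chi)^{3/2}$. If $\chi$ is small enough, then
$(d',\chi)$ satisfies \eqref{1.dim}. Theorem \ref{thm.blow} provides a smooth positive
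solution $v$ in the unit ball $\Omega'\subset\R^{d'}$ that becomes unbounded at a time
$T$. For $d\ge d'$, we set $\Omega=\Omega'\times(0,1)^{d-d'}$ and extend $v$ as a
constant in the additional variables. This is a smooth solution in $\Omega$.

In the variables $\widetilde u=(c_2u_1,c_1u_2)$, the diffusion matrix $\widetilde A$
satisfies
$$
  \diag\Big(\frac1{\widetilde u_1},\frac1{\widetilde u_2}\Big)\widetilde A(\widetilde u)
  =\begin{pmatrix} d_1/\widetilde u_1+1/c_2 & -\chi \\
  \chi & d_2/\widetilde u_2+1/c_1\end{pmatrix}.
$$
So the assumptions of Theorem \ref{thm.GHJ} hold for every $L$. A bounded weak
solution on $(0,T)$ with initial datum $v(0)$ would therefore coincide with $v$ on
$(0,T')$ for every $T'<T$. This is impossible, since $v$ is unbounded, and Theorem
\ref{thm.weak} follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix
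\section{Solvability of the limiting matching conditions}

We prove Lemma \ref{lem.deg}. The equation $G=0$ is equivalent to
$\xi_i^\pm=e^{\pm r_i}$. We look for solutions in the box
$$
  \mathcal Z=\{2\pi<\phi_-<3\pi,\quad \pi<\phi_+<2\pi,\quad m_0<m<m_1,\quad |g|<g_1\},
$$
where $m_0^2c_1c_2>9\pi^2$ and $m_0$, $m_1$, $g_1$ will be chosen in this order. Set
$$
  n=\frac m2(c_1+c_2),\qquad k=\frac m2(c_2-c_1)\le0,\qquad x_\pm=n-\delta_\pm,\qquad
  p=-\frac{x_++x_-}2 .
$$
Then $r_1=k+p$ and $r_2=k-p$. Since $|\delta_\pm|<m\sqrt{c_1c_2}\le n$ and
$\delta_+<0$, we have $x_\pm>0$ and $p\le-n/2<0$.

{\em Step 1: the directions.}
Let $v^\pm=\mp e^{\pm Y_\pm}\one$, so that $\xi^\pm=e^{g\mp\Lambda}v^\pm$. We have
$Y_\pm^2=-\phi_\pm^2I$ and $Y_\pm\one=k\one-x_\pm(1,-1)^\top$. Hence
$e^{\pm Y_\pm}=\cos\phi_\pm I\pm(\sin\phi_\pm/\phi_\pm)Y_\pm$ and
\begin{equation}\label{a.diff}
  v_1^\pm-v_2^\pm=2x_\pm\frac{\sin\phi_\pm}{\phi_\pm}.
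\end{equation}
Define
$$
  F_1=v_2^--e^{2p}v_1^-,\qquad F_2=v_1^+-e^{2p}v_2^+ .
$$
At $\phi_-=2\pi$ we have $v^-=\one$ and $F_1>0$, and at $\phi_-=3\pi$ we have
$v^-=-\one$ and $F_1<0$. In the same way, $F_2>0$ at $\phi_+=\pi$ and $F_2<0$ at
$\phi_+=2\pi$. In $\mathcal Z$, \eqref{a.diff} gives $v_1^->v_2^-$ and $v_2^+>v_1^+$.
As $e^{2p}<1$, all components of $v^\pm$ are positive at points where $F_1=F_2=0$.

{\em Step 2: the amplitudes.}
The positive definite quadratic form
$\mathcal Q_\pm(y)=mc_2y_1^2-2\delta_\pm y_1y_2+mc_1y_2^2$ is invariant under
$e^{\tau Y_\pm}$, $\tau\in\R$, and $\mathcal Q_\pm(\one)=2x_\pm$. Thus, if $F_1=F_2=0$,
then $v_1^-=\alpha_-$ and $v_2^+=\alpha_+$, where
$$
  \alpha_-=\bigg(\frac{2x_-}{\mathcal Q_-(1,e^{2p})}\bigg)^{1/2},\qquad
  \alpha_+=\bigg(\frac{2x_+}{\mathcal Q_+(e^{2p},1)}\bigg)^{1/2}.
$$
These functions are defined on all of $\overline{\mathcal Z}$. We set
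$$
  W=\log\frac{\alpha_+}{\alpha_-}-2k,\qquad F_3=2\Lambda-W,\qquad
  F_4=g+\Lambda+k+p+\log\alpha_- .
$$
As $m\to\infty$, uniformly in $\phi_\pm$, we have $p\to-\infty$ and
$$
  W=\frac12\log\frac{c_2x_+}{c_1x_-}+m(c_1-c_2)+o(1).
$$
Here $x_+\asymp m$. Moreover, $x_-\asymp m$ if $c_1>c_2$, and $x_-\asymp1/m$ if
$c_1=c_2$. In both cases, we can fix $m_0$ such that $1\le W\le Cm$ for $m\ge m_0$.
Let $\lambda_*=2m_0$ and $\lambda\ge\lambda_*$. At $m=m_0$, we have
$2\Lambda=16m_0^3/(3\lambda^3)\le2/3$ and hence $F_3<0$. Since $\Lambda$ is cubic in
$m$, we have $F_3>0$ at $m=m_1$ for large $m_1$. Finally, $\pm F_4>0$ at $g=\pm g_1$
for large $g_1$.

So each component of $F=(F_1,\dots,F_4)$ has opposite signs on the corresponding pair
of faces of $\mathcal Z$, and $\deg(F,\mathcal Z,0)=\pm1$. By Step 1, the zero set of
$F$ is a compact subset of the open set $\{z\in\mathcal Z:v_i^\pm>0\}$. Let
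$\mathcal O$ be an open neighborhood of the zero set whose closure lies in this open
set. By excision, $\deg(F,\mathcal O,0)=\pm1$.

{\em Step 3: comparison with $G$.}
On $\overline{\mathcal O}$, let $P_i^\pm=\log\xi_i^\pm\mp r_i$ and
$$
  \widetilde F=\big(P_2^--P_1^-,\ P_1^+-P_2^+,\ P_1^--P_2^+,\ P_1^-\big),\qquad
  \widetilde G=\big(P_i^-+P_i^+,\ -P_i^+\big)_{i=1,2}.
$$
The first two components of $\widetilde F$ have the same signs as $F_1$ and $F_2$.
Where they vanish, the last two components equal $F_3$ and $F_4$. Therefore, the zero
set does not change along the linear homotopy from $F$ to $\widetilde F$. Likewise,
$P_i^-+P_i^+=\log(\xi_i^-\xi_i^+)$, and where this vanishes,
$(1+\xi_i^+)/(1+\xi_i^-)=\xi_i^+$. By \eqref{2.G}, the zero set does not change along
the linear homotopy from $G$ to $\widetilde G$ either. Both $\widetilde F$ and
$\widetilde G$ are obtained from $(P_1^-,P_2^-,P_1^+,P_2^+)$ by constant invertible
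matrices. We conclude that $G$ has no zero on $\pa\mathcal O$ and that
$\deg(G,\mathcal O,0)=\pm1$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
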